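\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PN}{\mathbf{P}_N}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dt}{\partial_t}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ti}{T_\infty}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

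\begin{document}

\title[Sine-Gordon and Liouville equations beyond the critical time]
{On the two-dimensional hyperbolic sine-Gordon and Liouville equations beyond the critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh, Robert, Sosoe, and Wang constructed the renormalized undamped stochastic sine-Gordon dynamics on $\T^2$ for short times. They predicted that it cannot be continued beyond the time $\Ti=16\pi/\be^2$, and suggested that it may instead become linear. We show that a different phenomenon occurs. After $\Ti$, the approximating solutions are pinned at the minima of the potential: $e^{i\be u_N}\to1$ strongly, at a polynomial rate, with overwhelming probability. Hence there is no continuation, linear or not, in the solution class of that work. For the lattice approximation, we prove that every distributional limit is independent of the noise injected after $\Ti$. For the defocusing exponential nonlinearity, in contrast, the suggested scenario is correct: every limit point solves the nonlinear equation before $\Ti$ and the linear one afterwards, although the underlying Gaussian multiplicative chaos survives until $\frac32\Ti$.
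\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stochastic sine-Gordon equation}

Let $\xi$ be a space-time white noise on $\R_+\times\T^2$, where $\T^2=(\R/2\pi\Z)^2$, and let $\be>0$. This paper concerns the undamped equation
\begin{equation}\label{SSG}
\dt^2u+(1-\Delta)u+\g\sin(\be u)=\xi,\qquad (u,\dt u)|_{t=0}=(u_0,u_1),
\end{equation}
and its analogue with an exponential nonlinearity.

The parabolic sine-Gordon model is locally well-posed in the whole subcritical range $\be^2<8\pi$, by the work of Hairer and Shen \cite{HS} and Chandra, Hairer, and Shen \cite{CHS}. The hyperbolic problem \eqref{SSG} was first studied by Oh, Robert, Sosoe, and Wang \cite{ORSW}. Without damping the noise heats the system, and at time $t$ the role of $\be^2$ is played by $\be^2t/2$. Using this, they proved local well-posedness for every $\be$. They also singled out the critical time
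\[
\Ti=\frac{16\pi}{\be^2}
\]
and put forward two scenarios \cite[Subsection 1.1]{ORSW}: either the dynamics cannot be extended beyond $\Ti$, or it turns into the linear dynamics.

Later work has focused on the damped models. For the sine nonlinearity, invariant Gibbs dynamics was constructed for $\be^2<2\pi$ in \cite{ORSW2}, and slightly beyond by Zine \cite{Zine}, who also found a variance blowup at $\be^2=6\pi$. For the exponential nonlinearity, Oh, Robert, and Wang \cite{ORW} reached $\be^2\approx0.86\pi$, and Forlano and Zine \cite{FZ} reached $\be^2<\frac65\pi$. All these works treat the solution as a perturbation of the linear one. To the best of our knowledge, nothing was known about either undamped model at or after the critical time. Our goal is to study this regime, where no such expansion and no invariant measure is available.

\subsection{Renormalization of the nonlinearity}

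We use the approximation of \cite{ORSW}. Fix an even $\chi\in C_c^\infty(\R^2;[0,1])$, supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. Let $\PN$ be the Fourier multiplier with symbol $\chi_N(n)=\chi(n/N)$. Write $\xi=\dt W$, where $W=\sum_nB_ne_n$ is a cylindrical Wiener process and $e_n=(2\pi)^{-1}e^{in\cdot x}$. Set
\[
\Psi_N(t)=\int_0^t\frac{\sin((t-t')\jb\nabla)}{\jb\nabla}\PN\, dW(t'),\qquad
\s_N(t)=\E[\Psi_N(t,x)^2]=\frac t{4\pi}\log N+O(1).
\]
The renormalization constant is
\begin{equation}\label{gN}
\g_N(t)=e^{\frac{\be^2}2\s_N(t)}\sim N^{a(t)},\qquad a(t)=\frac{2t}{\Ti},
\end{equation}
and the renormalized equation is
\begin{equation}\label{RSSG}
\dt^2u_N+(1-\Delta)u_N+\g_N\sin(\be u_N)=\PN\xi .
\end{equation}
Throughout, the initial data $(u_0,u_1)$ is a fixed element of $\cH^2$, where $\cH^s=H^s(\T^2)\times H^{s-1}(\T^2)$. For each $N$, the solution $u_N$ is global.

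\subsection{Main results}

For the linear solution, $e^{i\be\Psi_N}$ tends weakly to $0$. After the critical time, the nonlinear solution behaves in the opposite way.

\begin{theorem}[pinning]\label{THM:1}
Let $\be>0$ and $T>\Ti$. There exists $c=c(\be,T)>0$ such that, for any $T_1\in(\Ti,T]$ and $A>0$, the solution to \eqref{RSSG} satisfies
\[
\sup_{T_1\le t\le T}\Big\{\|e^{i\be u_N(t)}-1\|_{L^2}^2+\g_N(t)^{-1}\|(u_N,\dt u_N)(t)\|_{\cH^1}^2\Big\}\le N^{-c(T_1-\Ti)}
\]
outside an event of probability $O(N^{-A})$.
\end{theorem}

Thus $u_N$ is polynomially close to a function with values in $\frac{2\pi}\be\Z$. In \cite{ORSW}, both the well-posedness theorem and the triviality result are proved by showing that $u_N-\Psi_N$ converges in a space of functions. No such statement can hold after $\Ti$.

\begin{corollary}\label{COR}
Let $I\subset(\Ti,\infty)$ be a compact interval of positive length. No subsequence of $u_N-\Psi_N$ converges in law for the topology of convergence in measure on $I\times\T^2$.
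\end{corollary}

This confirms the first scenario, and excludes the second, in the solution class of \cite{ORSW}. One may still ask whether the linear dynamics emerges in the weaker sense of distributions. We answer this for the standard lattice approximation. Divide $\T^2$ into $N^2$ equal squares. Let $\Pi_N$ be the orthogonal projection onto functions which are constant on each square, and let $\Delta_N$ be the nearest-neighbor Laplacian. Consider
\begin{equation}\label{lat}
\dt^2\mathbf u_N+(1-\Delta_N)\mathbf u_N+\g_N^{\rm lat}\sin(\be\mathbf u_N)=\Pi_N\xi
\end{equation}
with data $\Pi_N(u_0,u_1)$. Here $\g_N^{\rm lat}$ is defined as in \eqref{gN} from the variance of the linear lattice solution.

\begin{theorem}[decoupling]\label{THM:2}
Let $\be>0$ and $T>\Ti$. For any real $f\in C_c^\infty((\Ti,T)\times\T^2)$ and any bounded Lipschitz function $F$ on $L^2([0,T]\times\T^2)$,
\begin{equation}\label{dec}
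\lim_{N\to\infty}\E\Big[F(\mathbf u_N)\big(e^{\xi(f)-\frac12\|f\|_{L^2}^2}-1\big)\Big]=0 .
\end{equation}
Hence, if a subsequence of $(\mathbf u_N,\xi)$ converges in law to $(u,\xi)$ as space-time distributions, then $u$ is independent of the restriction of $\xi$ to $(\Ti,T)\times\T^2$. In particular, $u$ does not solve $\dt^2u+(1-\Delta)u=\xi$ on any subinterval of $(\Ti,T)$.
\end{theorem}

Next, we turn to the renormalized defocusing Liouville equation
\begin{equation}\label{Liou}
\dt^2U_N+(1-\Delta)U_N+\g_N^{-1}e^{\be U_N}=\PN\xi .
\end{equation}
Let $U_N^{\rm lin}$ be the solution of the linear equation with the same data and noise, and define the random measures
\[
M_N=\be\g_N^{-1}e^{\be U_N^{\rm lin}}\,dtdx,\qquad V_N=\be\g_N^{-1}e^{\be U_N}\,dtdx .
\]
Let $G$ be the forward fundamental solution of $\dt^2+1-\Delta$; see \eqref{G}. Then \eqref{Liou} is equivalent to
\begin{equation}\label{VN}
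V_N=e^{-G*V_N}M_N,\qquad U_N=U_N^{\rm lin}-\be^{-1}G*V_N .
\end{equation}

\begin{theorem}[transition to the linear dynamics]\label{THM:3}
Let $\be>0$ and $T>\Ti$. The solutions $U_N$ are global, and the following statements hold.

\smallskip\noindent
{\rm(i)} For any $T'<\frac32\Ti$, the measures $M_N$ converge in probability on $[0,T']\times\T^2$ to a measure $M$, which almost surely charges every non-empty open set.

\smallskip\noindent
{\rm(ii)} For any $T_1\in(\Ti,T)$, the random variables $N^\kappa V_N([T_1,T]\times\T^2)$ are tight, where $\kappa=\frac{(T_1-\Ti)^2}{2T_1\Ti}$.

\smallskip\noindent
{\rm(iii)} For any $\eps>0$, the pairs $(U_N,V_N)$ are tight in the product of $C([0,T];H^{-\eps})$ and the space of finite measures on $[0,T]\times\T^2$. Every limit in law $(W,M,U,V)$ of $(W,M_N,U_N,V_N)$ along a subsequence satisfies
\[
\dt^2U+(1-\Delta)U+\be^{-1}V=\xi,\qquad V=\ind_{\{t<\Ti\}}\,e^{-G*V}M,
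\]
and $G*V$ is finite $M$-almost everywhere on $\{t<\Ti\}$.
\end{theorem}

The measure $\be^{-1}e^{-G*V}M$ is the Wick exponential of $\be U$. So every limit point solves the Liouville equation up to $\Ti$, with a nonlinearity that charges every open set, and solves the linear equation afterwards. By (i), the transition cannot be read off from the first Picard iterate. It is caused by screening: the solution is strongly pushed down at the points that carry the chaos.

\smallskip

Let us describe the proof of Theorem \ref{THM:1}. After dividing the energy by $\g_N$, the growth of $\g_N$ acts as a friction of size $\log N$. Beyond $\Ti$, this friction dominates the energy supplied by the noise. By itself, this only shows that $\sin(\be u_N)\to0$ at a logarithmic rate, and it does not distinguish the minima of the potential from the maxima. We use two further facts. First, the local conservation laws prevent minima and maxima from coexisting in a cube of side $1/\log N$ at low cost in dissipation. Second, the noise prevents the solution from staying polynomially close to a maximum. Together they give a differential inequality of logistic type for a localized energy.

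\begin{remark}
Several tools come from elsewhere. Lemma \ref{LEM:const} is a version of Allard's strong constancy lemma \cite{All}; see also \cite{DR,BW}. The stress-energy tensor was used for wave equations with a large double-well potential in \cite{BNO,Jer}, where the data have the energy of a single interface. Lemma \ref{LEM:good} is Berestycki's truncation argument \cite{Ber}, and the convergence proof in Subsection \ref{SS:GMC} uses an idea of Shamov \cite{Sha}. The positivity of the wave kernel was exploited for the Liouville equation in \cite{ORW,FZ}. The loss of part of a measure under an absorbing nonlinearity is familiar from the elliptic theory of reduced measures \cite{BMP}.
\end{remark}

\begin{remark}
We list what is not proved here.

(a) Functions with values in $\frac{2\pi}\be\Z$ can have an arbitrary distributional limit, and we do not identify that of $u_N$. The proof of Theorem \ref{THM:2} needs noise on all degrees of freedom, so it does not apply to \eqref{RSSG}.

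(b) We do not claim that the sine-Gordon dynamics exists up to $\Ti$, nor that pinning cannot start earlier. The variance blowup in \cite{Zine} corresponds here to $t=\frac34\Ti$.

(c) We do not prove uniqueness of the limit points in Theorem \ref{THM:3}.
\end{remark}

\noindent{\bf Notations:}
We write $z=(t,x)$, $\jb n=(1+|n|^2)^{1/2}$, and $\fint$ for an average. Distances are taken in $\R\times\T^2$. Implicit constants never depend on $N$, which is taken large. An event holds \emph{with overwhelming probability} if its complement has probability $O(N^{-A})$ for every $A$. We identify a measure with its density when it has one.

\section{On the stochastic objects}

\subsection{Preliminary results}

On $\R\times\R^2$, with $s=\sqrt{t^2-|x|^2}$, we have
\begin{equation}\label{G}
G=\ind_{\{|x|<t\}}\frac{\cos s}{2\pi s}=G_0+G_1,\qquad G_0=\ind_{\{|x|<t\}}\frac1{2\pi s}.
\end{equation}
The kernel $G_1$ is bounded and continuous, and $G\ge0$ for $t\le\frac\pi2$. In a convolution, a measure on $[0,T]\times\T^2$ is extended periodically in $x$.

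\begin{lemma}\label{LEM:cov}
For real numbers $1\le K\le N$ and $z,z'\in[0,T]\times\T^2$, we have
\begin{align}
\be^2\,\E[\Psi_N(z)\Psi_K(z')]&=-2a(t)\log(|z-z'|+K^{-1})+O(1),\label{cov}\\
\s_N'(t)&=\tfrac1{4\pi}\log(1+Nt)+O(1).\label{sig}
\end{align}
\end{lemma}

\begin{proof}
Let $C(\tau,\cdot)$ be the kernel of $\cos(\tau\jb\nabla)\jb\nabla^{-2}$ on $\T^2$, for $0\le\tau\le2T$. It equals the Green's function of $1-\Delta$ minus the periodization of $\int_0^\tau G(t,\cdot)dt$. The Green's function is $-\frac1{2\pi}\log|x|+O(1)$, and
\[
\int_0^\tau G_0(t,x)dt=\frac{\ind_{\{|x|<\tau\}}}{2\pi}\log\frac{\tau+\sqrt{\tau^2-|x|^2}}{|x|}.
\]
The kernel $G_1$ and the other periodic images contribute $O(1)$. Hence $C(\tau,x)=-\frac1{2\pi}\log(\tau+|x|)+O(1)$. The kernel of $\PN\mathbf P_K$ has integral one and is $O(K^2(1+K|x|)^{-3})$. Therefore
\[
C_{N,K}(\tau,x):=\PN\mathbf P_KC(\tau,x)=-\tfrac1{2\pi}\log(\tau+|x|+K^{-1})+O(1).
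\]
By It\^o's isometry,
\[
\E[\Psi_N(z)\Psi_K(z')]=\frac{t\wedge t'}2C_{N,K}(|t-t'|,x-x')+O\Big(\sum_n\jb n^{-3}\Big).
\]
Replacing $t\wedge t'$ by $t$ costs $O(1)$, which gives \eqref{cov}. Finally, $2\s_N'(t)=C_{N,N}(0,0)-C_{N,N}(2t,0)$, which gives \eqref{sig}.
\end{proof}

\subsection{Local conservation laws}\label{SS:laws}

Let $u_N$ solve \eqref{RSSG}. Set
\[
\phi=\be u_N,\qquad \cW=\be\PN W,\qquad m=(\be\g_N)^{1/2},\qquad \nu=2m'/m .
\]
Then
\[
d\phi_t=(\Delta\phi-\phi-m^2\sin\phi)\,dt+d\cW,
\]
and $\cW(\cdot,x)$ has quadratic variation $c_Nt$ with $c_N\les N^2$. We have $\nu\ge0$. By \eqref{gN} and \eqref{sig},
\begin{equation}\label{m}
m(t)\sim N^{t/\Ti}\quad\text{and}\quad\nu(t)\sim\log N\qquad\text{on }[\Ti,T].
\end{equation}
Define
\begin{gather*}
k=\frac{\phi_t^2+|\nabla\phi|^2+\phi^2}{2m^2},\qquad p=1-\cos\phi,\qquad J=\frac{\phi_t\nabla\phi}{m^2},\\
\Sigma=\frac1{m^2}\Big(\nabla\phi\otimes\nabla\phi+\tfrac12(\phi_t^2-|\nabla\phi|^2-\phi^2)\,\mathrm{Id}\Big).
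\end{gather*}
Note that $|J|\le k$ and $|\Sigma|\les k$. Fix $t_0\in(\Ti,T)$, and let $Z_0,Z_1,Z_2$ be the It\^o integrals from $t_0$ to $t$ of $m^{-2}\phi_t$, $m^{-2}\nabla\phi$, and $m^{-2}\sin\phi$ against $d\cW$. Since $(\phi,\phi_t)\in C_t\cH^2$, It\^o's formula applies. It gives, in the sense of distributions on $(t_0,T)\times\T^2$,
\begin{align}
\dt(k+p-Z_0)&=\dv J-\nu k+\frac{c_N}{2m^2},\label{L1}\\
\dt(J-Z_1)&=\dv\Sigma-\nabla p-\nu J,\label{L2}\\
\dt\Big(\frac{\phi_t\sin\phi}{m^2}-Z_2\Big)&=-\sin^2\phi+\frac{\dv(\sin\phi\nabla\phi)}{m^2}
+\frac{(\phi_t^2-|\nabla\phi|^2)\cos\phi-(\phi+\nu\phi_t)\sin\phi}{m^2}.\label{L3}
\end{align}

\begin{lemma}\label{LEM:ap}
Let $\delta=t_0/\Ti-1$ and $\eta>0$. Then $\E\int k(t,x)dx\les1$ on $[\Ti,T]$. Moreover, with overwhelming probability,
\[
\sup_{[\Ti,T]}\int k\,dx\le N^\eta,\qquad \sup_{[t_0,T]}\|Z_j\|_{L^2_x}\le N^{-\delta+\eta},\quad j=0,1,2.
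\]
\end{lemma}

\begin{proof}
Let $X=m^2\int k\,dx$ and $Y=X-m^2\int(2-p)dx$. By It\^o's formula,
\[
dY=\Big(2\pi^2c_N-\nu m^2\int(2-p)dx\Big)dt+\jb{\phi_t,d\cW}.
\]
The drift is at most $CN^2$, and the martingale has quadratic variation $\les\int X\,dt$. Also $X\le Y+8\pi^2m^2$, and $m$ is non-decreasing. The Burkholder--Davis--Gundy inequality therefore gives
\[
\Big\|\sup_{s\le t}X(s)\Big\|_{L^q(\Omega)}\les_q N^2+m(t)^2\les m(t)^2
\]
for $t\ge\Ti$ and finite $q$. By \eqref{m}, the interval $[\Ti,T]$ splits into $O(\log N)$ pieces on each of which $m$ changes by a bounded factor. The claims about $k$ follow from Chebyshev's inequality.

The $L^2_x$-valued martingale $Z_j$ has quadratic variation $\les\int_{t_0}^Tc_Nm^{-2}(1+\int k\,dx)dt$. Since $c_Nm^{-2}\les N^{-2\delta}$ on $[t_0,T]$, all moments of $N^\delta\sup_t\|Z_j\|_{L^2_x}$ are bounded. This proves the last claim.
\end{proof}

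\subsection{Instability of the maxima}

Set $h=2\pi/\lceil\log N\rceil$.

\begin{proposition}\label{PROP:top}
Let $0<\eta<1$, and let $Q\subset[\Ti,T]\times\T^2$ be a cube of side $h$. With overwhelming probability, uniformly in $Q$, we have $\fint_Q(k+2-p)\ge N^{-\eta}$.
\end{proposition}

\begin{proof}
Let $R=(\log N)^2$. We can fill at least half of $Q$ with at most $N^C$ disjoint deterministic boxes of the form
\[
(t_*,x_*)+m_*^{-1}\mathcal B,\qquad\mathcal B=[0,R]\times[-R,R]^2,\qquad m_*=m(t_*).
\]
If the conclusion fails, then $k+2-p$ has average at most $2N^{-\eta}$ on one of them. Fix a box and set $\Phi(\tau,y)=\phi(t_*+\tau/m_*,x_*+y/m_*)$. It suffices to prove that the event
\begin{equation}\label{ev}
\int_{\mathcal B}\big(|\partial_\tau\Phi|^2+1+\cos\Phi\big)\,d\tau dy\le N^{-\eta/2}
\end{equation}
has probability at most $N^Ce^{-R/2}$.

Let $g=m_*^{1/2}(B_0(t_*+m_*^{-1})-B_0(t_*))$, a standard Gaussian variable. The noise $\xi$ is the sum of $(2\pi)^{-1}g\,m_*^{1/2}\ind_{[t_*,t_*+1/m_*]}(t)$ and a part independent of $g$. Condition on the latter. Suppose that \eqref{ev} holds for two values $g,g'$, with solutions $\Phi,\Phi'$. The difference $d=\Phi-\Phi'$ has zero Cauchy data at $\tau=0$ and satisfies
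\[
\partial_\tau^2d-\Delta d-d=\Xi d+b\,\ind_{[0,1]}(\tau),\qquad b=\frac\be{2\pi}m_*^{-3/2}(g-g'),
\]
where
\[
\Xi=-1-m_*^{-2}-\frac{m^2}{m_*^2}\int_0^1\cos(\Phi'+sd)\,ds .
\]
By \eqref{ev},
\begin{equation}\label{dsmall}
\|d\|_{L^2(\mathcal B)}\le R\|\partial_\tau d\|_{L^2(\mathcal B)}\le2RN^{-\eta/4}.
\end{equation}
On $\mathcal B$, we have $|\Xi|\les1$ and $|\Xi|\les(1+\cos\Phi')+|d|+R^2/N$. Interpolating between $L^1$ and $L^\infty$ gives $\|\Xi\|_{L^4(\mathcal B)}\le N^{-\eta/20}$.

Let $d_0(\tau)=\int_0^{\tau\wedge1}\sinh(\tau-s)ds$. Then $0\le d_0\le e^\tau$, and $d_0\ges e^\tau$ for $\tau\ge1$. Let $\mathcal C=\{\tau\ge0,\ |y|\le R-\tau\}$, and let $r$ solve
\[
\partial_\tau^2r-\Delta r-r=\ind_{\mathcal C}\,\Xi d
\]
on $[0,R]\times\R^2$ with zero data. By finite speed of propagation, $d=bd_0+r$ on $\mathcal C$. The propagator $\sinh(\tau\sqrt{1+\Delta})/\sqrt{1+\Delta}$ maps $L^2$ to $H^1$ with norm $\les(1+\tau)e^\tau$. Put $\rho=\sup_{\tau\le R}e^{-\tau}\|r(\tau)\|_{H^1}<\infty$. By Duhamel's formula and $H^1(\R^2)\subset L^4(\R^2)$,
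\[
\rho\les R\int_0^R\|\ind_{\mathcal C}\Xi(s)\|_{L^4_y}\big(R^{1/2}|b|+\rho\big)ds\les R^3N^{-\eta/20}(|b|+\rho).
\]
Thus $\rho=o(1)|b|$. Integrating over $[\frac R2,\frac R2+1]\times\{|y|\le1\}\subset\mathcal C$, we obtain $\|d\|_{L^2(\mathcal B)}\ges|b|e^{R/2}$. By \eqref{dsmall}, $|g-g'|\les m_*^{3/2}e^{-R/2}$. So, conditionally, \eqref{ev} confines $g$ to an interval of length at most $N^Ce^{-R/2}$.
\end{proof}

\subsection{The Gaussian multiplicative chaos}\label{SS:GMC}

The deterministic part of $U_N^{\rm lin}$ is bounded and continuous. Hence $\E M_N(z)\sim1$.

\begin{lemma}\label{LEM:good}
Let $T'>0$ and $\alpha>a(T')$. There exists $c>0$ such that, for any $0<\rho<1$ and $z\in[0,T']\times\T^2$, there is an event $\mathcal G_z=\mathcal G_z(\rho,N)$ with
\[
\E\big[M_N(z)\ind_{\mathcal G_z^c}\big]\les\rho^c,\qquad
\E\big[M_N(z)\ind_{\mathcal G_z}M_N(z')\big]\les_\rho|z-z'|^{-\alpha}
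\]
for all $z'\in[0,T']\times\T^2$.
\end{lemma}

\begin{proof}
Write $a=a(t)$ and $\epsilon=\alpha-a(T')$. Let $\mathcal G_z$ be the event that $\be\Psi_K(z)\le(2a+\epsilon)\log K$ for every dyadic $K\in[\rho^{-1},N]$.

Tilt the probability measure by $M_N(z)$. By \eqref{cov}, $\be\Psi_K(z)$ is then Gaussian with mean and variance $2a\log K+O(1)$. It exceeds $(2a+\epsilon)\log K$ with probability $\les K^{-c}$. Summing over $K$ gives the first bound.

By \eqref{cov}, we also have $\E[M_N(z)M_N(z')]\les(|z-z'|+N^{-1})^{-2a}$. This proves the second bound if $|z-z'|+N^{-1}>\rho/2$. Otherwise, choose a dyadic $K\in[\rho^{-1},N]$ with $K^{-1}\sim|z-z'|+N^{-1}$, and tilt by $M_N(z)M_N(z')$. Now $X=\be\Psi_K(z)$ has mean $4a\log K+O(1)$ and variance $2a\log K+O(1)$. So the tilted probability of $\mathcal G_z$ is at most $K^{2a+\epsilon}$ times the tilted mean of $e^{-X}$, which gives $O(K^{-a+\epsilon})$. The expectation in question is therefore $\les K^{a+\epsilon}\les|z-z'|^{-\alpha}$.
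\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:3}\,{\rm(i)}]
Since $a(T')<3$, we can take $\alpha<3$ in Lemma \ref{LEM:good}. Let $\zeta$ be continuous on $[0,T']\times\T^2$ and $X_N=\int\zeta M_N$. Splitting the integrand according to $\mathcal G_z$ writes $X_N$ as a term bounded in $L^2(\Omega)$ plus a term of size $O(\rho^c)$ in $L^1(\Omega)$. Thus $\{X_N\}$ is uniformly integrable.

Let $\mathcal F_K=\s(B_n:|n|\le K)$. For $N\ge2K$, the variable $Y_K=\E[X_N|\mathcal F_K]$ does not depend on $N$. It is a uniformly integrable martingale in $K$, with an $L^1$-limit $Y$. Given an independent copy $W'$ of $W$, define
\[
\Gamma_NF(W)=\E'\big[F\big(\PN W+(1-\PN^2)^{1/2}W'\big)\big].
\]
This is a contraction on $L^1(\Omega)$. We have $\Gamma_NY_K=X_N$ for $K\ge N$, hence $\Gamma_NY=X_N$. We also have $\Gamma_NY_K=Y_K$ for $N\ge2K$. Therefore $\|X_N-Y\|_{L^1}\le2\|Y-Y_K\|_{L^1}$ for $N\ge2K$. This proves convergence.

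For a non-empty open set $O$, we have $\E M(O)>0$. Changing finitely many $B_n$ multiplies $M$ by a positive continuous function, so $\{M(O)=0\}$ is a tail event. By the zero-one law, it has probability zero.
\end{proof}

\section{Proofs of the main results}

\subsection{Two deterministic lemmas}

\begin{lemma}\label{LEM:const}
Let $O'\Subset O\subset\R^3$ be bounded open boxes. Suppose that $p,\mathbf A,\mathbf b\in L^2(O)$ satisfy $\nabla p=\dv\mathbf A+\mathbf b$ in $O$, and set $X=\|\mathbf A\|_{L^1}+\|\mathbf b\|_{L^1}$. Then there exists $p_*\in\R$ such that
\[
\big|\{z\in O':|p(z)-p_*|>\tfrac14\}\big|\les_{O,O'}X .
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is small. Extend $\mathbf A$ and $\mathbf b$ by zero, and let $p_1=\Delta^{-1}\dv(\dv\mathbf A+\mathbf b)$ on $\R^3$. By the weak type $(1,1)$ bound for the second order Riesz transforms and Young's inequality, $|\{|p_1|>\frac18\}\cap O|\les X$.

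The function $p-p_1$ is harmonic in $O$, with gradient $\dv\mathbf A+\mathbf b-\nabla p_1$. Pairing this gradient with a fixed radial bump function gives $O(X)$, after moving all derivatives onto the bump. By the mean value property, $|\nabla(p-p_1)|\les X$ on $O'$. Hence $p-p_1$ is within $\frac18$ of a constant on $O'$.
\end{proof}

The next lemma quantifies screening.

\begin{lemma}\label{LEM:screen}
Let $Q$ be a space-time cube of side $r$, and let $\mu>0$. If $V\ge0$ satisfies $V\le\mu e^{-G_0*V}$ on $Q$, then $\int_QV\les\min(\mu r^3,\mu^{1/2}r^2)$.
\end{lemma}

\begin{proof}
The first bound is clear. For the second, we claim that
\begin{equation}\label{claim}
S\subset Q\ \text{ and }\ G_0*\ind_S\le\varrho^2\text{ on }S\quad\Longrightarrow\quad|S|\les r^2\varrho .
\end{equation}
Indeed,
\[
G_0*\ind_S(t,x)=\int_{|\theta|<1}\int_0^\infty s\,\ind_S(t-s,x-s\theta)\,ds\,\frac{d\theta}{2\pi\sqrt{1-|\theta|^2}},
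\]
and the measure in $\theta$ is a probability measure. Fix $\theta$, and let $\ell(y)$ be the measure of $S_y=\{t:(t,y+t\theta)\in S\}$. The integral of $(t-t')_+$ over $S_y\times S_y$ is at least $\ell(y)^3/6$. The function $\ell$ has integral $|S|$ and is supported in a set of area at most $4r^2$. By H\"older's inequality,
\[
\varrho^2|S|\ge\int_SG_0*\ind_S\ge\frac{|S|^3}{96\,r^4},
\]
which proves \eqref{claim}.

For $j\ge0$, let $S_j=\{z\in Q:2^{-j-1}\mu<V\le2^{-j}\mu\}$. On $S_j$, we have
\[
2^{-j-1}\mu\,G_0*\ind_{S_j}\le G_0*V\le\log(\mu/V)\le j+1 .
\]
By \eqref{claim}, $\int_QV\les\sum_j2^{-j}\mu r^2\big((j+1)2^j/\mu\big)^{1/2}\les\mu^{1/2}r^2$.
\end{proof}

\subsection{Pinning}

\begin{proof}[Proof of Theorem \ref{THM:1}]
We use the notation of Subsection \ref{SS:laws}, with $t_0=\frac12(\Ti+T_1)$ and $\delta=t_0/\Ti-1$. Fix $0<\eta<\min(\delta/4,1)$, to be chosen small, and put $\eps=N^{-\delta/2}$.

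Divide $\T^2$ into squares $q_j=hj+[0,h)^2$, where $j\in(\Z/L\Z)^2$ and $L=\lceil\log N\rceil$. Let $t_n=t_0+3hn$. Whenever $t_{n+1}\le T$, set
\[
I_n^*=[t_n,t_{n+1}],\qquad I_n=[t_n+h,t_n+2h].
\]
We work on the event where Lemma \ref{LEM:ap} holds with $\eta/2$, and where Proposition \ref{PROP:top} holds for all of the $O(L^3)$ cubes $I_n\times q_j$. This event has overwhelming probability, and the rest of the proof is deterministic.

On this event, the quantities $Z_j$, $c_Nm^{-2}$, and $m^{-1}\sqrt k$ are $O(N^{-3\delta/4})$ in $L^\infty([t_0,T];L^2_x)$. They remain smaller than $\eps$ after multiplication by any fixed power of $\log N$. By \eqref{m}, $h\nu\sim1$. The constants below do not depend on $t_0$ or $\eta$.

\smallskip\noindent
$\bullet$ {\bf Step 1: minima and maxima do not coexist.}
Fix $n$. Let $3q_j$ and $5q_j$ denote concentric dilates, and define
\[
Q_j'=I_n\times3q_j,\qquad Q_j^*=I_n^*\times5q_j,\qquad p_j=\fint_{I_n\times q_j}p,\qquad\kappa_j=\fint_{Q_j^*}k+\eps .
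\]
Test \eqref{L3} with a smooth cutoff which equals $1$ on $Q_j'$ and is supported in $Q_j^*$. This gives
\begin{equation}\label{sin}
\fint_{Q_j'}\sin^2\phi\les\kappa_j .
\end{equation}
Next, rescale $Q_j^*$ to unit size. Since $h\nu\les1$, the identities \eqref{L1} and \eqref{L2} take the form $\nabla_{t,x}\,p=\dv_{t,x}\mathbf A+\mathbf b$, with $\|\mathbf A\|_{L^1}+\|\mathbf b\|_{L^1}\les\kappa_j$. By Lemma \ref{LEM:const} and \eqref{sin}, outside a subset of $Q_j'$ of relative measure $O(\kappa_j)$ we have both $|p-p_*|\le\frac14$ and
\[
\min(p,2-p)\le p(2-p)=\sin^2\phi\le\tfrac14 .
\]
The values of $p$ there lie in only one of the intervals $[0,\frac14]$ and $[\frac74,2]$. Using \eqref{sin} again, we see that either $\fint_{Q_j'}p\les\kappa_j$ or $\fint_{Q_j'}(2-p)\les\kappa_j$. In particular,
\begin{equation}\label{rig}
\min(p_j,2-p_j)\les\kappa_j,\qquad|p_j-p_{j'}|\les\kappa_j\quad\text{for }j'\text{ adjacent to }j .
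\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step 2: a localized energy.}
Let $w$ be the probability density on $\T^2$ proportional to $\exp(-\lambda|x-hj_0|_1/h)$, where $|\cdot|_1$ is the $\ell^1$-distance. We fix $\lambda\in(0,1]$ so small that $|\nabla w|\le\frac12\nu w$ on $[\Ti,T]$. The argument is uniform in $j_0$, and we take $j_0=0$ to simplify the notation. Define
\[
E(t)=\int w\,(k+p)\,dx,\qquad E_n=E(t_n),\qquad D_n=\fint_{I_n^*}\int wk\,dxdt .
\]
By \eqref{L1} and $|J|\le k$,
\begin{equation}\label{en}
E(t)+\frac12\int_s^t\nu\int wk\,dxdt'\le E(s)+\eps\qquad\text{for }t_0\le s\le t\le T .
\end{equation}
Set $\Theta_n=E_n-E_{n+1}+2\eps$. It follows from \eqref{en} and $h\nu\ges1$ that
\begin{equation}\label{Th}
D_n+\eps\les\Theta_n,\qquad\sup_{t\in I_n^*}|E(t)-E_n|\le\Theta_n .
\end{equation}

Let $\omega_j=e^{-\lambda|j|_1}$. Then $w\sim h^{-2}\omega_j$ on $5q_j$, and $\sum_j\omega_j\sim1$. Join each $j$ to $0$ by a shortest lattice path. If $i$ lies on this path, then $\omega_j=\omega_i\,\omega_{j-i}$. Hence, by \eqref{rig} and \eqref{Th},
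\[
\sum_j\omega_j|p_j-p_0|\les\sum_i\omega_i\kappa_i\sum_j\omega_{j-i}\les D_n+\eps\les\Theta_n .
\]
We also have $\min(p_0,2-p_0)\les\Theta_n$. So at least one of the following two bounds holds:
\[
\fint_{I_n}\int wp\,dxdt\les\Theta_n\qquad\text{or}\qquad\fint_{I_n}\int w(2-p)\,dxdt\les\Theta_n .
\]
In the first case, \eqref{Th} gives $E_n\les\Theta_n$. In the second case, it gives $|E_n-2|\les\Theta_n$, and Proposition \ref{PROP:top} gives in addition
\[
N^{-\eta}\le\fint_{I_n\times q_0}(k+2-p)\les\Theta_n .
\]
We conclude that, for some $c_0\in(0,\frac12)$,
\begin{equation}\label{rec}
E_{n+1}\le E_n-c_0\min\big(E_n,\,|E_n-2|+N^{-\eta}\big)+2\eps .
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step 3: iteration.}
By Lemma \ref{LEM:ap}, $E_0\le N^\eta$. Since $\eps\ll N^{-\eta}$, the recursion \eqref{rec} shows that
\[
E_{n+1}\le E_n-\tfrac{c_0}4\big(|E_n-2|+N^{-\eta}\big)\qquad\text{whenever }E_n\ge1 .
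\]
Thus $|E_n-2|+N^{-\eta}$ decreases geometrically while $E_n\ge2$, and increases geometrically while $1\le E_n<2$. Each of these phases lasts at most $C\eta\log N$ steps. Once $E_n\le1$, the recursion reads $E_{n+1}\le(1-c_0)E_n+2\eps$, and the sequence stays below $1$. Each step takes time $3h\sim1/\log N$. Using \eqref{en} between the times $t_n$, we obtain
\[
E(t)\les N^{-c_1(t-t_0)+C\eta}+N^{-\delta/2}\qquad\text{for }t\in[T_1,T],
\]
with $c_1>0$, provided that $\eta$ is small compared with $T_1-t_0$. Recall that $T_1-t_0=\delta\Ti=\frac12(T_1-\Ti)$. Choose $\eta$ so that also $C\eta\le\frac12c_1(T_1-t_0)$. Averaging over $j_0$ gives the same bound for $\int(k+p)dx$. Since $|e^{i\phi}-1|^2=2p$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
By \eqref{cov}, $\E[e^{i\be(\Psi_N(z)-\Psi_N(z'))}]\to0$ for distinct $z,z'\in I\times\T^2$. By dominated convergence, $\int\zeta e^{-i\be\Psi_N}\to0$ in $L^2(\Omega)$ for any bounded $\zeta$. Let $v_N=u_N-\Psi_N$. By Theorem \ref{THM:1}, $e^{i\be v_N}-e^{-i\be\Psi_N}\to0$ in $L^2(I\times\T^2)$ in probability. Hence $\int\zeta e^{i\be v_N}\to0$ in probability. A limit in law $v$ of $v_N$ would then satisfy $e^{i\be v}=0$ almost everywhere, which is impossible.
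\end{proof}

\subsection{Decoupling from the noise}

\begin{proof}[Proof of Theorem \ref{THM:2}]
We define $\phi,m,\nu,k,p$ as in Subsection \ref{SS:laws}, now from $\mathbf u_N$, $\g_N^{\rm lat}$, and the discrete gradient $\nabla_N$.

\smallskip\noindent
$\bullet$ {\bf Step 1: dissipation.}
The lattice frequencies are given by
\[
\varpi_n^2=1+\frac{N^2}{\pi^2}\Big(\sin^2\frac{\pi n_1}N+\sin^2\frac{\pi n_2}N\Big),\qquad n\in(-\tfrac N2,\tfrac N2]^2 ,
\]
and the variance of the linear solution has derivative $(4\pi^2)^{-1}\sum_n\varpi_n^{-2}\sin^2(t\varpi_n)$. We have $\jb n\les\varpi_n\le\jb n$ and $\jb n-\varpi_n\les|n|^3N^{-2}$. Hence the variance is again $\frac t{4\pi}\log N+O(1)$, and $0\le\nu\les\log N$, $|\nu'|\les N$. Keeping only $|n|\le\sqrt N$ and applying \eqref{sig} with $\sqrt N$ in place of $N$, we get $\nu\ges\log N$ on $[\Ti,T]$. So \eqref{m} remains valid.

Choose $t_0>\Ti$ so that $f$ vanishes for $t\le t_0$. The proof of the bound $\E\int k\,dx\les1$ in Lemma \ref{LEM:ap} is unchanged, and so is the spatial integral of \eqref{L1}. The spatial integral of \eqref{L3} holds with $-\int|\nabla\phi|^2\cos\phi$ replaced by $\jb{\sin\phi,\Delta_N\phi}$, which is at most $\|\nabla_N\phi\|_{L^2}^2$ in absolute value. Taking expectations in these two identities gives
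\begin{equation}\label{soft}
\E\int_{t_0}^T\!\!\int(k+\sin^2\phi)\,dxdt\les\frac1{\log N}.
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step 2: absorbing an external force.}
Fix $R\ge1$. At each site, define adapted processes on $[t_0,T]$ by
\[
g_1'=\frac mR(\cos\phi-g_1),\qquad g_2'=\frac mR(g_1-g_2),\qquad g_1(t_0)=g_2(t_0)=\cos\phi(t_0).
\]
For large $N$, we have $|g_1|,|g_2|\le1$, $|g_2'|\les m/R$, and $|g_2''|\les m^2/R^2$. The differences $y_1=g_1-\cos\phi$ and $y_2=g_2-g_1$ satisfy
\[
\frac Rmy_1'+y_1=\frac Rm\phi_t\sin\phi,\qquad\frac Rmy_2'+y_2=y_1 .
\]
Multiply by $y_1$ and $y_2$, respectively, and integrate in time. Since $R/m$ is non-increasing, we obtain
\begin{equation}\label{g2}
\|g_2-\cos\phi\|_{L^2_{t,x}}^2\les R^2\int_{t_0}^T\!\!\int k\,dxdt .
\end{equation}

Let $f_N=\Pi_Nf$ and $\psi=\be m^{-2}f_Ng_2$, extended by zero for $t\le t_0$. Then $\mathbf u_N+\be^{-1}\psi$ solves \eqref{lat} with the same data and with forcing $\Pi_N\xi+f_N+r$, where
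\[
\be r=\dt^2\psi+(1-\Delta_N)\psi+m^2\big(\sin(\phi+\psi)-\sin\phi\big)-\be f_N .
\]
Uniformly as $N\to\infty$, we have $\dt^2\psi=O(R^{-2})+o(1)$ and $(1-\Delta_N)\psi=O(N^2m^{-2})=o(1)$. The remaining terms equal
\[
\be f_N\big((g_2-\cos\phi)\cos\phi-\sin^2\phi\big)+o(1).
\]
By \eqref{soft} and \eqref{g2},
\begin{equation}\label{r}
\limsup_{N\to\infty}\E\|r\|_{L^2_{t,x}}^2\les R^{-4}.
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step 3: change of measure.}
If $B$ is a Brownian motion and $r$ is adapted, the law of $B+\int r\,dt$ has relative entropy at most $\frac12\E\|r\|_{L^2}^2$ with respect to the law of $B$; see \cite{Leh}. By Pinsker's inequality, the laws of $\Pi_N\xi+f_N+r$ and $\Pi_N\xi+f_N$ are therefore at total variation distance $\les(\E\|r\|_{L^2}^2)^{1/2}$.

Let $\mathbf u_N^f$ be the solution with forcing $\Pi_N\xi+f_N$. Since $\psi\to0$ uniformly, \eqref{r} gives
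\[
\limsup_{N\to\infty}\big|\E F(\mathbf u_N^f)-\E F(\mathbf u_N)\big|\les R^{-2}.
\]
Letting $R\to\infty$ and applying the Cameron--Martin theorem, we obtain \eqref{dec}.

For the remaining claims, take $F(u)=e^{i\jb{u,\zeta}}$ with $\zeta$ a test function, and pass to the limit in \eqref{dec}. The exponentials $e^{\xi(f)}$ span a dense subspace of the square-integrable functions of $\xi|_{(\Ti,T)\times\T^2}$, so independence follows. If $u$ solved the linear equation on a subinterval, the noise on that subinterval would be a function of $u$, which contradicts independence.
\end{proof}

\subsection{Triviality of the Liouville model}

\begin{proof}[Proof of Theorem \ref{THM:3}\,{\rm(ii)} and {\rm(iii)}]
Write $V_N[s,t]$ for $V_N([s,t]\times\T^2)$, and similarly for $M_N$.

\smallskip\noindent
$\bullet$ {\bf Step 1: global bounds.}
Since $G$ is locally integrable, \eqref{VN} has a unique local continuous solution by the contraction principle. The kernel $G$ is bounded below, and it is non-negative for $t\le\frac\pi2$. Therefore
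\[
V_N[0,t]\le M_N[0,T]\exp\big(CV_N[0,t-\tfrac\pi2]\big),
\]
where the mass of an empty interval is zero. Iterating finitely many times bounds $V_N[0,T]$ by a fixed increasing function of $M_N[0,T]$. Since $\E M_N[0,T]\les1$, the variables $b_N=CV_N[0,T]$ are tight. For a suitable $C$, we have $|G_1*V_N|\le b_N$, and hence
\begin{equation}\label{dom}
V_N\le e^{b_N}M_N\,e^{-G_0*V_N}\le e^{b_N}M_N .
\end{equation}
For fixed $N$, these estimates bound $V_N$ and $G*V_N$ in $L^\infty$, so the solution is global.

Finite measures on $\T^2$ embed in $H^{-1-\eps/2}$. Thus $G*V_N$ is bounded by $Cb_N$ in $L^\infty_tH^{-\eps/2}$ and in $\mathrm{Lip}_tH^{-1-\eps/2}$. Moreover, $\Psi_N$ converges in $C([0,T];H^{-\eps})$ by \cite[Proposition 2.1]{GKO}. This proves the tightness in (iii), as well as the equation $\dt^2U+(1-\Delta)U+\be^{-1}V=\xi$ for the limits.

\smallskip\noindent
$\bullet$ {\bf Step 2: after the critical time.}
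Enlarging $T$ slightly, divide $[T_1,T]\times\T^2$ into $O(N^3)$ cubes $Q$ of side $r=2\pi/N$, and let $\mu_Q=\sup_QM_N$. By \eqref{dom} and Lemma \ref{LEM:screen}, for any $s\in[\frac12,1]$,
\begin{equation}\label{sum}
V_N[T_1,T]\les e^{b_N}\sum_Qr\,(\mu_Qr^2)^s .
\end{equation}
On a cube $Q$, we have $\E|\Psi_N(z)-\Psi_N(z')|^2\les N^2|z-z'|^2$. Dudley's bound gives $\E\sup_Q\Psi_N\les1$. If $Q$ starts at time $t$, Gaussian concentration then gives
\[
\E\mu_Q^s\les\g_N(t)^{s^2-s}\les N^{-as(1-s)},\qquad a=a(T_1)>2 .
\]
The sum in \eqref{sum} thus has expectation $\les N^{(1-s)(2-as)}$. For $s=\frac12+\frac1a$, the exponent is $-\frac{(a-2)^2}{4a}=-\kappa$. This proves (ii).

By \eqref{dom}, we also have $V_N[\Ti-\delta,\Ti+\delta]\le e^{b_N}M_N[\Ti-\delta,\Ti+\delta]$, and the last factor has expectation $O(\delta)$. Together with (ii), this shows that every limit $V$ vanishes on $\{t\ge\Ti\}$.

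\smallskip\noindent
$\bullet$ {\bf Step 3: before the critical time.}
Fix $T'<\Ti$, let $\Lambda=[0,T']\times\T^2$, and choose $\alpha\in(a(T'),2)$. The kernel $G_0$ is lower semicontinuous, so there are continuous kernels $0\le G_0^\ell\uparrow G_0$. Define
\[
\vartheta_\ell=\sup_N\E\int_\Lambda\min\big(1,(G_0-G_0^\ell)*M_N\big)\,dM_N .
\]
By Lemma \ref{LEM:good} and $|z-z'|\ge|t-t'|$,
\[
\vartheta_\ell\les\rho^c+C_\rho\int_0^{T'}\!\!\int_{\R^2}(G_0-G_0^\ell)(t,x)\,t^{-\alpha}\,dxdt .
\]
Since $\int G_0(t,x)dx=t$ and $\alpha<2$, dominated convergence shows that $\vartheta_\ell\to0$.

Let $G^\ell=G_0^\ell+G_1$ and $V_N^\ell=e^{-G^\ell*V_N}M_N$. By \eqref{VN} and \eqref{dom},
\[
0\le V_N^\ell-V_N\le e^{2b_N}\min\big(1,(G_0-G_0^\ell)*M_N\big)M_N .
\]
Hence $(V_N^\ell-V_N)(\Lambda)\to0$ in probability as $\ell\to\infty$, uniformly in $N$.

Now take a subsequence that converges in law. By Skorokhod's theorem, we may assume that it converges almost surely. Since $G^\ell$ is continuous, $G^\ell*V_N\to G^\ell*V$ uniformly, and so $V_N^\ell\to e^{-G^\ell*V}M$ on $\Lambda$. As $\ell\to\infty$, the functions $e^{-G^\ell*V}$ are bounded and decrease to $e^{-G*V}$. It follows that
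\[
V=e^{-G*V}M\qquad\text{on }[0,T')\times\T^2 .
\]

It remains to prove that $G*V$ is finite $M$-almost everywhere. In the definition of $\vartheta_\ell$, replace $G_0$ by the smaller continuous kernel $G_0^{\ell'}$, where $\ell'>\ell$. Let $N\to\infty$ and then $\ell'\to\infty$. By Fatou's lemma and monotone convergence,
\[
\E\int_\Lambda\min\big(1,(G_0-G_0^\ell)*M\big)\,dM\le\vartheta_\ell .
\]
The integrand equals $1$ wherever $G_0*M=\infty$. Since $\vartheta_\ell\to0$, that set is $M$-null in $\Lambda$. The density $e^{-G*V}$ is bounded, so $G*V$ is also finite $M$-almost everywhere on $[0,T')\times\T^2$. Letting $T'\uparrow\Ti$ completes the proof.
\end{proof}

\end{document}
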